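\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainth}{Theorem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sn}{sn}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Met}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Ricci curvature under local deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

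\begin{abstract}
Lohkamp conjectured that the Ricci curvature of any Riemannian metric $g_0$ in
dimension $n\ge 3$ can be strictly decreased on any ball, along a
$C^\infty$-continuous path of metrics which are equal to $g_0$ outside the ball.
We show that the conjecture fails for every $g_0$: no such path exists on small
balls around an open and dense set of points. In constant curvature, a geodesic
ball admits such a path if and only if it is a spherical cap larger than a
hemisphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Negative Ricci curvature places no restriction on the topology of a manifold of
dimension $n\ge3$. This was proved by Gao and Yau for compact three-manifolds
\cite{GY} and by Lohkamp in general \cite{Lo1,Lo2}. Lohkamp's construction is
local. Its building block is a metric $g_n^-$ on $\RR^n$ which has negative Ricci
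curvature on the unit ball and is Euclidean outside it. He conjectured that such
a local decrease of Ricci curvature can also be achieved \emph{gradually}.
Theorem \ref{thm:main} below disproves this conjecture for \emph{every} initial
metric.

We regard the Ricci curvature of a metric $g$ as the function
\[
 r(g)(v)=\frac{\Ric(g)(v,v)}{g(v,v)},\qquad v\in TM,\ v\neq0 .
\]
Let $(M,g_0)$ be a smooth Riemannian manifold. By a \emph{ball} we mean an open
geodesic ball $B=B_\rho(p)$ whose radius is less than the injectivity radius at
$p$. We write $\Met_B$ for the set of smooth metrics on $M$ which are equal to
$g_0$ on $M\setminus B$. Following \cite{KKK,Ki}, a \emph{melting} of $g_0$ on
$B$ is a path $(g_t)_{t\in[0,1]}$ in $\Met_B$, starting at $g_0$ and continuous
in the $C^\infty$ topology, such that $r(g_t)(v)$ is strictly decreasing in $t$
for each non-zero $v\in TB$. The conjecture of \cite{Lo3}, in the form recorded
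in \cite{KKK,Ki}, is the following.

\begin{conj}[Lohkamp]
If $\dim(M)\ge3$, then every metric $g_0$ admits a melting on every ball
$B\subset M$.
\end{conj}

We prove:

\begin{mainth}\label{thm:main}
Let $(M,g_0)$ be a Riemannian manifold of dimension $n\ge3$. There is an open
and dense set $U\subset M$ such that for each $p\in U$ there are
$\rho,\epsilon>0$ with the following property. If $g\in\Met_{B_\rho(p)}$
satisfies $\Vert g-g_0\Vert_{C^2}\le\epsilon$ and
\[
 r(g)\le r(g_0)\ \text{ on } M\qquad\text{or}\qquad r(g)\ge r(g_0)\ \text{ on } M,
\]
then $r(g)=r(g_0)$. In particular, $g_0$ admits no melting on any ball contained
in $B_\rho(p)$.
\end{mainth}

Thus the conjecture remains false if the path is only asked to be continuous in
$C^2$. Some smallness assumption is necessary in Theorem \ref{thm:main}, as the
rescalings of $g_n^-$ show.

Scalar curvature behaves quite differently. It can always be decreased locally
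\cite{Lo4}, and near a non-static metric it can be changed locally in either
direction \cite{Co}. The scalar analogue of a melting of the Euclidean metric
was constructed by Kang, Kim and Kwak for $n=3$ \cite{KKK} and by Kim for all
$n\ge3$ \cite{Ki}. The familiar rigidity theorems all forbid an \emph{increase}
of curvature at special metrics: see \cite{FM,DK} for scalar curvature, and
\cite{HW} for the Ricci curvature of the hemisphere. Theorem \ref{thm:main}
forbids a decrease as well, and assumes nothing about $g_0$.

We now describe the proof. Let $E$ be the traceless Ricci tensor of $g_0$. We
take
\begin{equation}\label{eq:U}
 U:=\{E\ne0\}\cup\operatorname{int}\{E=0\}.
\end{equation}
The two parts of $U$ require different arguments. On the second, $g_0$ is
Einstein, and the claim follows quickly from the Pohozaev--Schoen identity
(Section \ref{sec:einstein}). This case already gives a counterexample to the
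conjecture. On the first, the inequality $r(g)\le r(g_0)$ says that a certain
\emph{quartic} form is non-negative on each tangent space. Since $E\neq0$, the
mean value of this form bounds the traceless part of $g-g_0$ pointwise. As a
result, we need to solve only one scalar component of the adjoint linearised
equation exactly. The conclusion in this case is stronger.

\begin{mainth}\label{thm:generic}
Let $(M,g_0)$ be a Riemannian manifold of dimension $n\ge3$, and suppose that
$E(p)\neq0$. Then there are $\rho,\epsilon>0$ such that $g_0$ is the only metric
$g\in\Met_{B_\rho(p)}$ with $\Vert g-g_0\Vert_{C^2}\le\epsilon$ for which
$r(g)-r(g_0)$ does not change sign.
\end{mainth}

It follows that a generic metric on a compact manifold admits no melting on
\emph{any} sufficiently small ball (Corollary \ref{cor:generic}). On large balls
meltings may exist, and in constant curvature we determine exactly when.

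\begin{mainth}\label{thm:caps}
Let $(M,g_0)$ have dimension $n\ge3$ and constant sectional curvature $\kappa$.
Then $g_0$ admits a melting on a ball of radius $\rho$ if and only if
$\kappa>0$ and $\rho>\frac{\pi}{2\sqrt\kappa}$.
\end{mainth}

One could also read the conjecture as asking that the \emph{tensors}
$\Ric(g_t)$ decrease. In Section \ref{sec:tensor} we show that this version
fails too, both for Ricci-flat metrics and near every point at which
$\Ric(g_0)$ is non-degenerate.

Our arguments leave open what happens on the nowhere dense set $M\setminus U$.

\begin{question}
Can a metric admit meltings on arbitrarily small balls centred at a boundary
point of $\{E\ne0\}$?
\end{question}

\section{Variation of the Ricci tensor}\label{sec:variation}

Throughout, $n\ge3$. Unless indicated otherwise, covariant derivatives, traces,
norms, integrals and formal adjoints refer to $g_0$. We put
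$\Delta=\nabla^a\nabla_a$, $\Ric_0=\Ric(g_0)$ and $R_0=\tr\Ric_0$, so that
$E=\Ric_0-\frac{R_0}{n}g_0$. If $g=g_0+h\in\Met_B$, then $h$ vanishes to infinite
order along $\partial B$. For this reason none of our integrations by parts has
a boundary term.

\subsection{The linearisation}

The Levi-Civita connections of $g=g_0+h$ and $g_0$ differ by the tensor
\[
 \Gamma^a_{ij}=\tfrac12 g^{ab}\big(\nabla_ih_{jb}+\nabla_jh_{ib}-\nabla_bh_{ij}\big),
\]
where $(g^{ab})$ is the inverse of $g$. The Ricci tensors are related by
\begin{equation}\label{eq:ricdiff}
 \Ric(g)_{ij}-(\Ric_0)_{ij}
 =\nabla_a\Gamma^a_{ij}-\nabla_i\Gamma^a_{aj}
  +\Gamma^a_{ab}\Gamma^b_{ij}-\Gamma^a_{ib}\Gamma^b_{aj}.
\end{equation}
We write the right-hand side as $\D h+Q(h)$, with linear part
\begin{equation}\label{eq:D}
 2(\D h)_{ij}=\nabla^a\nabla_ih_{ja}+\nabla^a\nabla_jh_{ia}-\Delta h_{ij}
 -\nabla_i\nabla_j\tr h .
\end{equation}

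\begin{lem}\label{lem:Q}
Let $g_0+h\in\Met_B$ with $|h|\le\frac12$, and let $k$ be a smooth symmetric
$2$-tensor on $\overline B$. Then
\[
 \Big|\int_B\langle k,Q(h)\rangle\Big|
 \le C(n)\int_B\big(|\nabla k|\,|h|\,|\nabla h|+|k|\,|\nabla h|^2\big).
\]
\end{lem}

\begin{proof}
Let $\Theta$ be $\Gamma$ minus its part linear in $h$. Then
$|\Gamma|\le C(n)|\nabla h|$ and $|\Theta|\le C(n)|h||\nabla h|$. By
\eqref{eq:ricdiff}, $Q(h)_{ij}$ is the sum of
$\nabla_a\Theta^a_{ij}-\nabla_i\Theta^a_{aj}$ and of terms quadratic in
$\Gamma$. Now integrate the terms containing $\Theta$ by parts.
\end{proof}

\begin{lem}\label{lem:adjoint}
For every function $f$ we have
\begin{equation}\label{eq:Dconf}
 \D^*(fg_0)=\nabla^2f-(\Delta f)g_0 .
\end{equation}
If $x$ are normal coordinates at $p$ and $A$ is a constant symmetric matrix,
then
\begin{equation}\label{eq:Dquad}
 \D(|x|^2A)(p)=\D^*(|x|^2A)(p)=-(n-2)A-(\tr A)g_0 .
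\end{equation}
The right-hand side of \eqref{eq:Dquad} is an invertible linear function of $A$.
\end{lem}

\begin{proof}
From \eqref{eq:D} we obtain
\[
 2(\D^*k)_{ij}=\nabla^a\nabla_ik_{ja}+\nabla^a\nabla_jk_{ia}-\Delta k_{ij}
 -(\nabla^a\nabla^bk_{ab})(g_0)_{ij}.
\]
This gives \eqref{eq:Dconf}. For $k=|x|^2A$ we have
$\nabla_a\nabla_bk_{ij}=2\delta_{ab}A_{ij}$ at $p$, which gives
\eqref{eq:Dquad}. The map in \eqref{eq:Dquad} is multiplication by $2-n\neq0$ on
traceless matrices, and by $2-2n$ on multiples of $g_0$.
\end{proof}

\subsection{Elliptic equations on small balls}

\begin{lem}\label{lem:small}
Let $P$ be an operator on functions, or on symmetric $2$-tensors, near $p$.
Suppose that $P-\Delta$ is a linear differential operator of order at most one
with smooth coefficients. Let $\tau$ be a smooth section with $\tau(p)=0$. Then
there is a constant $C$ such that the following holds for all small $\rho$ and
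$B=B_\rho(p)$.
\begin{itemize}
\item[(a)] There is a smooth section $f$ on $\overline B$ with $Pf=\tau$ and
$\Vert f\Vert_{C^2(\overline B)}\le C\rho$.
\item[(b)] Every smooth tensor $h$ vanishing on $\partial B$ satisfies
$\int_B|h|^2\le C\rho^2\int_B|\nabla h|^2$.
\end{itemize}
\end{lem}

\begin{proof}
Take components in normal coordinates and put
$\tilde f(y)=\rho^{-2}f(\rho y)$ for $|y|\le1$. The equation becomes
$P_\rho\tilde f=\tau(\rho\,\cdot)$. As $\rho\to0$, the coefficients of $P_\rho$
converge smoothly to those of the Euclidean Laplacian, acting on each component.
With Dirichlet boundary conditions, the latter is an isomorphism from
$C^{2,1/2}$ to $C^{0,1/2}$ \cite[Chapter 6]{GT}. Hence so is $P_\rho$ for small
$\rho$, and the inverses are uniformly bounded. Since $\tau(p)=0$, we have
$\Vert\tau(\rho\,\cdot)\Vert_{C^{0,1/2}}\le C\rho$. Scaling back gives the
estimate in (a), and $f$ is smooth by elliptic regularity. Part (b) is the
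Poincar\'e inequality for $|h|$, combined with $|\nabla|h||\le|\nabla h|$.
\end{proof}

\section{The Einstein case}\label{sec:einstein}

In this section we test the contracted Bianchi identity against a vector field.
This is the Pohozaev--Schoen identity \cite{Sc}. A similar virial argument is
used in \cite{GLZ} to study the supports of divergence-free tensors.

\begin{defin}
For a vector field $X$ and a metric $g$ we set
\[
 K_X(g):=(\dv_gX)\,g-L_Xg .
\]
\end{defin}

Note that $K_X(g)$ depends smoothly on the $1$-jet of $g$.

\begin{prop}\label{prop:einstein}
Suppose that $\Ric_0=\lambda g_0$ near $\overline B$ for some $\lambda\in\RR$,
and let $X$ be a smooth vector field near $\overline B$. Let $g\in\Met_B$ be such
that $K_X(g)$ is positive definite on $B$. If $\Ric(g)\le\lambda g$ on $B$, or
if $\Ric(g)\ge\lambda g$ on $B$, then $\Ric(g)=\lambda g$ on $B$.
\end{prop}

\begin{proof}
The tensor $F=\Ric(g)-\lambda g$ vanishes on $\partial B$. By the contracted
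Bianchi identity, $F-\frac12(\tr_gF)g$ is divergence-free with respect to $g$.
Since $\tr_gL_Xg=2\dv_gX$, the divergence theorem gives
\[
 0=\int_B\big\langle F-\tfrac12(\tr_gF)g,\,L_Xg\big\rangle_g\,d\mu_g
  =-\int_B\langle F,K_X(g)\rangle_g\,d\mu_g .
\]
The last integrand does not change sign, and it vanishes only where $F$ does.
Hence $F=0$.
\end{proof}

\begin{cor}\label{cor:einstein}
Suppose that $\Ric_0=\lambda g_0$ near $p$. Then there are $\rho,\epsilon>0$
with the following property, where $B=B_\rho(p)$. If $g\in\Met_B$ satisfies
$\Vert g-g_0\Vert_{C^1}\le\epsilon$, and $r(g)-\lambda$ does not change sign on
$B$, then $r(g)=\lambda$ on $B$.
\end{cor}

\begin{proof}
Let $X=\sum_ix^i\partial_i$ in normal coordinates at $p$. Then
$K_X(g_0)=(n-2)g_0$ at $p$. So $K_X(g_0)$ is positive definite on a small closed
ball $\overline B$, and the same is true of $K_X(g)$ for $g$ close to $g_0$ in
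$C^1$. Now apply Proposition \ref{prop:einstein}.
\end{proof}

\section{Constant curvature}\label{sec:caps}

Theorem \ref{thm:caps} is the combination of the next two lemmas. After scaling
we may assume that $\kappa\in\{-1,0,1\}$. Near the closure of $B=B_\rho(p)$ we
use polar coordinates, in which
\[
 g_0=ds^2+\sn(s)^2g_{S^{n-1}} .
\]
Here $\sn(s)$ is $\sinh s$, $s$ or $\sin s$, respectively. If $\kappa=1$, then
$\rho<\pi$.

\begin{lem}
If $\kappa\le0$, or if $\kappa=1$ and $\rho\le\frac\pi2$, then $g_0$ admits no
melting on $B$.
\end{lem}

\begin{proof}
The field $X=\sn(s)\partial_s$ satisfies $\nabla X=\sn'(s)\,\mathrm{Id}$, so
\[
 K_X(g_0)=(n-2)\sn'(s)\,g_0 .
\]
Except when $\kappa=1$ and $\rho=\frac\pi2$, this is positive definite on
$\overline B$. Then $K_X(g)>0$ on $B$ for all $g$ close to $g_0$ in $C^1$.

In the remaining case, let $g=g_0+h\in\Met_B$ with $\Vert h\Vert_{C^2}$ small.
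Since $h$ and $\nabla h$ vanish on $\partial B$, we have
\[
 |K_X(g)-K_X(g_0)|\le C\big(|h|+|\nabla h|\big)
 \le C'\Vert h\Vert_{C^2}\big(\tfrac\pi2-s\big)
 \le 2C'\Vert h\Vert_{C^2}\cos s .
\]
So again $K_X(g)>0$ on $B$ if $\Vert h\Vert_{C^2}$ is small enough.

A melting would therefore satisfy $r(g_t)=(n-1)\kappa$ on $B$ for all small
$t$, by Proposition \ref{prop:einstein}. This is a contradiction.
\end{proof}

A larger cap can be inflated. The idea is to rescale the metric up to a point
beyond the equator, and to interpolate in the region where the distance spheres
are shrinking.

\begin{lem}
If $\kappa=1$ and $\frac\pi2<\rho<\pi$, then $g_0$ admits a melting on $B$.
\end{lem}

\begin{proof}
By the curvature formulas for a warped product, the metric
\begin{equation}\label{eq:warped}
 \frac{df^2}{1-c(f)f^2}+f^2g_{S^{n-1}}
\end{equation}
has sectional curvature $c$ on planes tangent to the spheres, and
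$c+\frac12f\frac{dc}{df}$ on planes containing the radial direction.

Fix $\frac\pi2<s_1<s_2<\rho$. Choose a smooth function $\chi$ with $\chi=1$ on
$[0,s_1]$ and $\chi=0$ on $[s_2,\pi]$. Choose also a smooth non-increasing
function $\psi$ with $\psi=1$ on $[0,s_2]$, $\psi>0$ on $[0,\rho)$ and $\psi=0$
on $[\rho,\pi]$. Put
\[
 f_t(s)=(1-t)^{-\chi(s)/2}\sin s,\qquad c_t(s)=1-t\psi(s),
\]
and define
\[
 g_t=\begin{cases}
 (1-t)^{-1}g_0 & \text{for } s<s_1,\\[1mm]
 \dfrac{f_t'(s)^2}{1-c_t(s)f_t(s)^2}\,ds^2+f_t(s)^2g_{S^{n-1}}
   & \text{for } s>\frac\pi2 .
 \end{cases}
\]
The two expressions agree on $(\frac\pi2,s_1)$, and $g_t=g_0$ for $s\ge\rho$.
There is $t_0\in(0,1)$ such that $f_t'<0$ and $c_tf_t^2<1$ on the compact
interval $[s_1,\rho]$ for all $t\in[0,t_0]$. So $(g_t)_{t\in[0,t_0]}$ extends by
$g_0$ to a smooth path in $\Met_B$, which starts at $g_0$.

By \eqref{eq:warped}, $g_t$ has constant curvature $1-t$ on $\{s\le s_2\}$.
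There $r(g_t)=(n-1)(1-t)$ is strictly decreasing in $t$.

For $s_2\le s<\rho$ we have $f_t=\sin s$ and
\[
 g_t=\frac{ds^2}{1+t\psi\tan^2s}+\sin^2s\,g_{S^{n-1}} .
\]
Put $\eta=\frac12\psi'\tan s$. Then $\eta\ge0$, because $\psi'\le0$ and
$\tan s<0$. The tangential and radial sectional curvatures are $1-t\psi$ and
$1-t\psi-t\eta$. Let $v$ be a $g_0$-unit vector and $\alpha=ds(v)^2\in[0,1]$. The
radial component of $v$ accounts for the fraction
$\alpha/(1+(1-\alpha)t\psi\tan^2s)$ of $g_t(v,v)$. Therefore
\[
 r(g_t)(v)=(n-1)(1-t\psi)-t\eta
 -(n-2)\,\eta\,\frac{\alpha t}{1+(1-\alpha)t\psi\tan^2s}.
\]
The last fraction is non-decreasing in $t$. Hence
$\partial_t\,r(g_t)(v)\le-(n-1)\psi<0$, and rescaling $t$ gives a melting.
\end{proof}

\section{Quartic forms}\label{sec:quartic}

We now prepare the proof of Theorem \ref{thm:generic} with two pointwise
statements. For a function $\varphi$ on the unit sphere of an $n$-dimensional
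Euclidean space, let $\av(\varphi)$ denote its mean value. For symmetric
bilinear forms $A,A'$ we have the standard identities
\begin{equation}\label{eq:moments}
 \av\big(A(v,v)\big)=\frac{\tr A}{n},\qquad
 \av\big(A(v,v)A'(v,v)\big)=\frac{\tr A\,\tr A'+2\langle A,A'\rangle}{n(n+2)} .
\end{equation}

\begin{lem}\label{lem:quartic}
Let $S$ be a symmetric bilinear form which is not a multiple of the inner
product. There is a constant $C$, locally uniform in $S$, such that
\[
 |w|+|T|\le C\av\big(|w(v,v)S(v,v)-T(v,v)|\big)
\]
for all symmetric forms $w,T$ with $\tr w=0$.
\end{lem}

\begin{proof}
Suppose that the right-hand side vanishes. By homogeneity,
\[
 w(v,v)S(v,v)=|v|^2\,T(v,v)
\]
as polynomials in $v$. The polynomial $|v|^2$ is irreducible over $\RR$, since a
linear factor would have non-trivial real zeros. It does not divide $S(v,v)$, so
it divides $w(v,v)$. As $w$ is traceless, we get $w=0$ and then $T=0$.

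Thus the mean value in the statement is a norm on the finite-dimensional space
of pairs $(w,T)$. It depends continuously on $S$, and the lemma follows.
\end{proof}

\begin{defin}\label{def:phi}
Given a metric $g=g_0+h$, we write $h=ug_0+w$ with $\tr w=0$, and we set
\[
 T:=\Ric(g)-(1+u)\Ric_0 .
\]
On the unit tangent bundle of $g_0$ we define
\[
 \varphi(v):=g(v,v)\big(r(g_0)(v)-r(g)(v)\big).
\]
\end{defin}

\begin{cor}\label{cor:pointwise}
At every point of $M$ we have
\begin{equation}\label{eq:mean}
 n\av(\varphi)=\tfrac{2}{n+2}\langle E,w\rangle-\tr T .
\end{equation}
If $E(p)\ne0$, then there are a neighbourhood of $p$ and a constant $C$, both
independent of $g$, such that on this neighbourhood
\begin{equation}\label{eq:pointwise}
 |w|+|T|\le C\av(|\varphi|).
\end{equation}
\end{cor}

\begin{proof}
If $g_0(v,v)=1$, then $g(v,v)=1+u+w(v,v)$. Consequently
\[
 \varphi(v)=g(v,v)\Ric_0(v,v)-\Ric(g)(v,v)=w(v,v)\Ric_0(v,v)-T(v,v).
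\]
Now use \eqref{eq:moments}, and Lemma \ref{lem:quartic} with $S=\Ric_0$.
\end{proof}

\begin{rem}
Estimate \eqref{eq:pointwise} fails for Einstein metrics. Pulling such a metric
back by a diffeomorphism leaves $\varphi=0$, but in general produces $w\ne0$.
\end{rem}

\section{Rigidity}\label{sec:rigidity}

In this section we prove Theorems \ref{thm:main} and \ref{thm:generic}. As in
the work of Fischer and Marsden on scalar curvature \cite{FM}, we pair the
curvature with a test object which removes the linear term, and then estimate
the quadratic term. Here the quadratic term turns out to be negligible, so its
sign plays no role.

Fix $p$ with $E(p)\ne0$, and let $B=B_\rho(p)$. In the first two subsections, $C$
denotes constants which depend only on $g_0$ and $p$. In particular, they do not
depend on $\rho$, $\epsilon$ or $g$. In the notation of Definition
\ref{def:phi},
\begin{equation}\label{eq:T}
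 T=\A h+Q(h),\qquad\text{where}\quad \A h:=\D h-\tfrac1n(\tr h)\Ric_0 .
\end{equation}
The adjoint is $\A^*k=\D^*k-\frac1n\langle k,\Ric_0\rangle g_0$. By
\eqref{eq:Dconf},
\begin{equation}\label{eq:Aconf}
\begin{split}
 \A^*(fg_0)&=\nabla^2f-\big(\Delta f+\tfrac{R_0}{n}f\big)g_0,\\
 \tr\A^*(fg_0)&=-(n-1)\Delta f-R_0f .
\end{split}
\end{equation}

\subsection{The test tensor}

Estimate \eqref{eq:pointwise} controls $w$ but not $u$. So we make the trace of
$\A^*k$ vanish exactly, and allow a small error in its traceless part.

\begin{lem}\label{lem:test}
For all small $\rho$ there is a smooth symmetric $2$-tensor $k$ on
$\overline B$ with
\[
 \tr\A^*k=0,\qquad
 \big|\A^*k-\tfrac{2}{n+2}E\big|\le C\rho,\qquad
 |k-g_0|+|\nabla k|\le C\rho .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:adjoint} there is a symmetric matrix $A$ such that
$k_1=g_0+|x|^2A$ satisfies $\A^*k_1=\frac{2}{n+2}E$ at $p$. Then
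$\tau=\tr\A^*k_1$ vanishes at $p$. Lemma \ref{lem:small}(a) gives a function $f$
on $\overline B$ with
\[
 (n-1)\Delta f+R_0f=\tau,\qquad \Vert f\Vert_{C^2}\le C\rho .
\]
Put $k=k_1+fg_0$. By \eqref{eq:Aconf}, $\tr\A^*k=0$ and $|\A^*(fg_0)|\le C\rho$.
The tensors $\A^*k_1-\frac2{n+2}E$, $k_1-g_0$ and $\nabla k_1$ are smooth, do
not depend on $\rho$, and vanish at $p$. This gives the two estimates.
\end{proof}

\subsection{Integral estimates}

We put $\Vert\varphi\Vert_1:=\int_B\av(|\varphi|)$.

\begin{lem}\label{lem:energy}
Let $\rho,\epsilon$ be sufficiently small, and let $g=g_0+h\in\Met_B$ with
$\Vert h\Vert_{C^2}\le\epsilon$. Then
\[
 \int_B|\nabla h|^2\le C\epsilon\,\Vert\varphi\Vert_1 .
\]
\end{lem}

\begin{proof}
For the traceless part, \eqref{eq:pointwise} gives
\begin{equation}\label{eq:gradw}
 \int_B|\nabla w|^2=-\int_B\langle w,\Delta w\rangle
 \le C\epsilon\int_B|w|\le C\epsilon\Vert\varphi\Vert_1 .
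\end{equation}
For the trace part, we pair \eqref{eq:T} with $ug_0$. By \eqref{eq:Aconf},
\begin{align*}
 \int_Bu\tr T
 &=\int_B\langle\A^*(ug_0),ug_0+w\rangle+\int_B\langle ug_0,Q(h)\rangle\\
 &=\int_B\Big((n-1)|\nabla u|^2-R_0u^2+\langle\nabla^2u,w\rangle\Big)
   +\int_B\langle ug_0,Q(h)\rangle .
\end{align*}
We have $|u|+|\nabla^2u|\le C\epsilon$. So by \eqref{eq:pointwise}, the
integrals of $|u\tr T|$ and $|\langle\nabla^2u,w\rangle|$ are at most
$C\epsilon\Vert\varphi\Vert_1$. By Lemma \ref{lem:Q}, the term containing $Q(h)$
has absolute value at most $C\epsilon\int_B|\nabla h|^2$. By Lemma
\ref{lem:small}(b), $\int_B|R_0|u^2\le C\rho^2\int_B|\nabla h|^2$. Since
$|\nabla h|^2=n|\nabla u|^2+|\nabla w|^2$, these bounds and \eqref{eq:gradw}
yield
\[
 \int_B|\nabla h|^2\le C\epsilon\Vert\varphi\Vert_1
 +C(\epsilon+\rho^2)\int_B|\nabla h|^2 .
\]
For small $\rho$ and $\epsilon$ the last term can be absorbed on the left.
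\end{proof}

The next proposition says that a small local deformation gains almost exactly
as much Ricci curvature as it loses.

\begin{prop}\label{prop:balance}
Let $\rho,\epsilon$ be sufficiently small, and let $g=g_0+h\in\Met_B$ with
$\Vert h\Vert_{C^2}\le\epsilon$. Then
\[
 \Big|\int_B\av(\varphi)\Big|\le C(\rho+\epsilon)\,\Vert\varphi\Vert_1 .
\]
\end{prop}

\begin{proof}
Let $k$ be as in Lemma \ref{lem:test}. Since $\A^*k$ is traceless, \eqref{eq:T}
gives
\[
 \int_B\langle k,T\rangle
 =\int_B\langle\A^*k,w\rangle+\int_B\langle k,Q(h)\rangle .
\]
Combining this with \eqref{eq:mean}, we obtain
\[
 n\int_B\av(\varphi)
 =\int_B\big\langle\tfrac2{n+2}E-\A^*k,\,w\big\rangle
 +\int_B\langle k-g_0,T\rangle-\int_B\langle k,Q(h)\rangle .
\]
By Lemma \ref{lem:test} and \eqref{eq:pointwise}, the first two terms on the
right have absolute value at most $C\rho\Vert\varphi\Vert_1$. By Lemmas
\ref{lem:Q} and \ref{lem:small}(b), the third has absolute value at most
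$C\int_B|\nabla h|^2$. By Lemma \ref{lem:energy}, this is at most
$C\epsilon\Vert\varphi\Vert_1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Choose $\rho$ and $\epsilon$ so small that Lemma \ref{lem:energy} and
Proposition \ref{prop:balance} apply, the latter with
$C(\rho+\epsilon)\le\frac12$. If $r(g)-r(g_0)$ does not change sign, then
neither does $\varphi$. Hence
\[
 \Vert\varphi\Vert_1=\Big|\int_B\av(\varphi)\Big|\le\tfrac12\Vert\varphi\Vert_1,
\]
and so $\varphi=0$. Lemma \ref{lem:energy} now gives $\nabla h=0$. Since $h$
vanishes on $\partial B$, we conclude that $g=g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The complement of the set $U$ in \eqref{eq:U} is the boundary of the open set
$\{E\ne0\}$. So $U$ is open and dense. If $E(p)\neq0$, we apply Theorem
\ref{thm:generic}. If $E$ vanishes near $p$, then $R_0$ is constant near $p$ by
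Schur's lemma, and we apply Corollary \ref{cor:einstein}.

Finally, suppose that $(g_t)$ is a melting on a ball $B'\subset B_\rho(p)$. For
small $t>0$ we have $g_t\in\Met_{B_\rho(p)}$,
$\Vert g_t-g_0\Vert_{C^2}\le\epsilon$ and $r(g_t)\le r(g_0)$. The last
inequality is strict on $B'$, which contradicts what we have just proved.
\end{proof}

\begin{cor}\label{cor:generic}
Let $M$ be a compact manifold of dimension $n\ge3$. For every $g_0$ in a
$C^\infty$-open and dense set of metrics, there is $\rho_0>0$ such that $g_0$
admits no melting on any ball of radius less than $\rho_0$.
\end{cor}

\begin{proof}
By \eqref{eq:Dquad}, the traceless Ricci tensor at a point can be varied
arbitrarily by changing only the second derivatives of the metric there. So the
$2$-jets of metrics with $E=0$ form a closed submanifold of codimension
$\frac{n(n+1)}2-1>n$. By Thom's jet transversality theorem
\cite[Chapter II]{GG}, the metrics whose $2$-jets avoid this submanifold form an
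open and dense set. For such a metric, Theorem \ref{thm:generic} provides a ball
around every point of $M$. Let $2\rho_0$ be a Lebesgue number of this cover.
\end{proof}

\section{The Ricci tensor}\label{sec:tensor}

In this last section we compare the tensors $\Ric(g)$ and $\Ric_0$ directly. For
Ricci-flat $g_0$, Corollary \ref{cor:einstein} with $\lambda=0$ already shows
that the Ricci tensor cannot be decreased by a small deformation on a small
ball. In general, the quartic form of Section \ref{sec:quartic} is no longer
available. We replace it by DeTurck's observation \cite{DT} that the Bianchi
identity makes the Ricci operator elliptic wherever the Ricci tensor is
invertible.

\begin{thm}\label{thm:tensor}
Suppose that $\Ric_0$ is non-degenerate at $p$. Then there are
$\rho,\epsilon>0$ with the following property. If $g\in\Met_{B_\rho(p)}$
satisfies $\Vert g-g_0\Vert_{C^4}\le\epsilon$, and either $\Ric(g)\le\Ric_0$ on
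$M$ or $\Ric(g)\ge\Ric_0$ on $M$, then $g=g_0$.
\end{thm}

\begin{proof}
Let $B=B_\rho(p)$, $h=g-g_0$ and $S=\Ric(g)-\Ric_0=\D h+Q(h)$. As before, $C$
depends only on $g_0$ and $p$. For small $\epsilon$ we have
$\Vert S\Vert_{C^2}\le C\epsilon$. Put
\[
 (\beta h)_j=\nabla^ah_{aj}-\tfrac12\nabla_j\tr h,\qquad
 (\delta^*\omega)_{ij}=\tfrac12(\nabla_i\omega_j+\nabla_j\omega_i).
\]
Commuting derivatives in \eqref{eq:D} gives
\begin{equation}\label{eq:Dsplit}
 \D h=-\tfrac12\Delta h+\delta^*\beta h+\Rm*\,h,
\end{equation}
where the last term is a contraction of $h$ with the curvature of $g_0$. In terms
of $\nabla$, the contracted Bianchi identity of $g$ reads
\begin{equation}\label{eq:bianchi}
 g^{ai}\Gamma^b_{ai}\Ric(g)_{bj}
 =g^{ai}\big(\nabla_a\Ric(g)_{ij}-\tfrac12\nabla_j\Ric(g)_{ai}\big).
\end{equation}
Here $g^{ai}\Gamma^b_{ai}=(\beta h)^b+O(|h||\nabla h|)$ and $\beta\Ric_0=0$.

\emph{Step 1: the energy estimate.} Since $\Ric_0$ is invertible near $p$,
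\eqref{eq:bianchi} implies
\[
 |\beta h|\le C\big(|h|+|S|+|\nabla S|\big).
\]
We pair $S=\D h+Q(h)$ with $h$. Using \eqref{eq:Dsplit} and Lemma \ref{lem:Q},
we get
\[
 \tfrac12\int_B|\nabla h|^2
 \le C\int_B\big(|\nabla h||\beta h|+|h|^2+|h||S|\big)
 +C\epsilon\int_B|\nabla h|^2 .
\]
For small $\rho$ and $\epsilon$, Young's inequality and Lemma
\ref{lem:small}(b) now give
\begin{equation}\label{eq:energyS}
 \int_B|\nabla h|^2\le C\int_B\big(|S|^2+|\nabla S|^2\big)
 =C\int_B\langle S,S-\Delta S\rangle\le C\epsilon\int_B|S| .
\end{equation}

\emph{Step 2: a positive definite solution of $\D^*k=0$.} We view $\Ric_0$ as an
endomorphism. Linearising \eqref{eq:bianchi} at $g_0$ gives the operator identity
$\Ric_0\circ\beta=\beta\circ\D+Z$, where $Z$ has order zero. Set
\[
 \N:=\mathrm{Id}-\delta^*\circ\Ric_0^{-1}\circ\,\beta .
\]
By \eqref{eq:Dsplit}, the operator $\N\D+\frac12\Delta$ has order at most one.
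Hence $P=-2\D^*\N^*$ is of the form required in Lemma \ref{lem:small}. Since the
adjoint of $\delta^*$ is $-\dv$, every symmetric $2$-tensor $m$ satisfies
\begin{equation}\label{eq:Nstar}
 |\N^*m-m|\le C\big(|\dv m|+|\nabla\dv m|\big).
\end{equation}

For a traceless symmetric matrix $A$ and $a\in\RR$, consider in normal
coordinates the tensor
\[
 q_{ij}=|x|^2A_{ij}-A(x,x)\delta_{ij}
 +a\big((n+1)|x|^2\delta_{ij}-2x_ix_j\big).
\]
Its Euclidean divergence is zero, so $\dv q$ and $\nabla\dv q$ vanish at $p$.
Moreover,
\[
 (Pq)(p)=2nA+a\big(2n(n+1)-4\big)g_0
\]
can be any symmetric form. We may therefore choose $A$ and $a$ such that
$m_1=g_0+q$ satisfies $(Pm_1)(p)=0$. By Lemma \ref{lem:small}(a) there is $m_2$
on $\overline B$ with $Pm_2=-Pm_1$ and $\Vert m_2\Vert_{C^2}\le C\rho$. Then
$k=\N^*(m_1+m_2)$ satisfies $\D^*k=0$, and $|k-g_0|\le C\rho$ by
\eqref{eq:Nstar}. We now fix $\rho$ so small that Step 1 applies and
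$k\ge\frac12g_0$ on $\overline B$.

\emph{Step 3: conclusion.} By assumption, one of $\pm S$ is positive
semi-definite on all of $B$. For this choice of sign,
$\pm\langle k,S\rangle\ge\frac12|S|$. Using $\D^*k=0$, Lemmas \ref{lem:Q} and
\ref{lem:small}(b), and \eqref{eq:energyS}, we obtain
\[
 \tfrac12\int_B|S|\le\Big|\int_B\langle k,S\rangle\Big|
 =\Big|\int_B\langle k,Q(h)\rangle\Big|
 \le C\Vert k\Vert_{C^1}\,\epsilon\int_B|S| .
\]
The tensor $k$ does not depend on $g$. So $S=0$ if $\epsilon$ is small enough,
and then $h=0$ by \eqref{eq:energyS}.
\end{proof}

\end{document}
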